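# Posted Prices with Unknown Demand: Finding the Price Costs $\log^*$ Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $k$ identical items, at take-it-or-leave-it prices, to $n$ agents who arrive one by one. The agents' values are independent draws from an unknown distribution on $[1,h]$, and the seller observes only who buys. What fraction of the optimal revenue can she guarantee? For one item, Babaioff, Blumrosen, Dughmi and Singer showed that a constant fraction is attainable under a monotone hazard rate, and unattainable for unrestricted distributions. We settle the case of regular distributions.

For $n\ge\log h$ we find the optimal fraction up to a constant factor, for every $k$. With one item it is $\Theta(\log\log h/\log h)$, and each further item applies one more logarithm to $h$. The same answer holds, with $n/s$ in place of $h$, if the seller knows no range but holds $s$ samples. When $k$ and $n/k$ are large, the optimal fraction is $(1-W/k)^+\pm o(1)$, where
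$$W=\log^*h+\frac{\log\log h}{\log(n/k)}.$$
Thus $W$ items must be given away almost for free, and essentially nothing else is lost. Our strategies are deterministic, and our lower bounds hold for randomized strategies.

## 1. Introduction

A dealer has three prints by an unknown artist, and does not know whether they will fetch tens of dollars or tens of thousands. She quotes a price to each visitor and sees whether he buys. A refusal costs her one visitor out of many. An acceptance tells her much more, but it costs her a print. How many prints must she give up to learn what the others are worth?

If buyers submit bids, the scale of the values is no obstacle, since one bid can set the price for another buyer [9]. With posted prices the scale has to be discovered. Babaioff, Blumrosen, Dughmi and Singer [2] studied this for a single item. They showed that no strategy obtains a constant fraction of the optimal revenue for all distributions. They also gave one that does so for distributions with a monotone hazard rate (MHR), provided the number of agents is large enough for the range of values. These results leave undecided the case of *regular* distributions, which is the standard class in auction theory, and the effect of having more items. We resolve both.

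**Our model.** There are $n$ agents and $k\le n$ items. The values are independent draws from a distribution $F$ that the seller does not know. Agent $t$ is offered a price and buys one item if his value is at least that price. A *pricing strategy* chooses each price from the earlier accept/reject decisions, possibly at random, and stops after $k$ sales. The benchmark $\mathrm{OPT}$ is the expected revenue of the optimal auction for $F$ [15].

We treat $\lambda$-regular distributions for any fixed $\lambda\in(0,1]$. Here $\lambda=1$ is ordinary regularity, and the class shrinks to MHR as $\lambda\to0$. Let $\rho_\lambda(n,k,h)$ be the largest fraction of $\mathrm{OPT}$ that a single strategy can guarantee for all $\lambda$-regular $F$ on $[1,h]$, where $h\ge2$. Constants in asymptotic notation depend only on $\lambda$.

**High-level discussion.** The seller wants a price that about $k$ of the $n$ agents would accept. There are $\log h$ candidate scales. Suppose she walks down through them, spends $n/\log h$ agents on each, and stops at the first sale. She will typically overshoot, because a good price is accepted too rarely to be noticed in so short a visit. However, regularity limits the overshoot to a factor polynomial in $\log h$. One item therefore reduces the number of candidate scales from $\log h$ to about $\log\log h$, and the step can be repeated.

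The other half of the work is to show that nothing is faster. We construct distributions whose upper tail is a staircase. Each step has a random height, and the distribution below a step carries no information about that height. We show that the seller must spend an item on every step.

**Contributions.** Write $\log x=\log_2\max(x,2)$. Let $\log^{(j)}$ be its $j$-th iterate, and let $\log^*x$ be the least $j$ with $\log^{(j)}x=1$. Define $\phi_\lambda(x)=1$ for $x\le1$, and for $x>1$ let
$$\phi_1(x)=\frac{1+\ln x}{x},\qquad \phi_\lambda(x)=\frac{x^{-\lambda}-\lambda/x}{1-\lambda}\quad(\lambda<1).$$
Finally, put
$$\Phi_\lambda(k,h)=\frac1k\sum_{j=1}^k\phi_\lambda\!\left(\frac{\log^{(j)}h}{k}\right).$$
Informally, the $j$-th term is the fraction of the right price that the $j$-th item can fetch.

**Theorem 1.1.** *For all $k$, $h$ and $n\ge\max(k,\log h)$, we have $\rho_\lambda(n,k,h)=\Theta(\Phi_\lambda(k,h))$.*

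In particular, for fixed $k$ and $h\to\infty$, the optimal competitive ratio $1/\rho_\lambda$ is
$$\Theta\!\left(\frac{\log^{(k)}h}{\log^{(k+1)}h}\right)\ \text{ for }\lambda=1,\qquad \Theta\big((\log^{(k)}h)^{\lambda}\big)\ \text{ for }\lambda<1.$$
So the constant guarantee of [2] fails for every $\lambda>0$, however many agents there are, and no fixed number of items restores it.

The phenomenon persists when the scale comes from data instead of a known range.

**Theorem 1.2.** *Suppose $F$ is an arbitrary $\lambda$-regular distribution on $(0,\infty)$, and the seller sees $s$ independent samples from $F$ in advance, where $1\le s\le n$. For all $k\le n$, the largest fraction of $\mathrm{OPT}$ that she can guarantee is $\Theta(\Phi_\lambda(k,n/s))$.*

Thus one sample and $O(\log^*n)$ items give a constant fraction, while $n^{0.99}$ samples and any fixed number of items do not.

For large supply we obtain the exact fraction, with no relation assumed between $n$ and $h$. Let $W=\log^*h+\log\log h/\log(n/k)$.

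**Theorem 1.3.** *For every $\lambda\in(0,1]$ and $\varepsilon>0$ there is $K$ such that, whenever $k\ge K$ and $n\ge Kk$,*
$$\big|\rho_\lambda(n,k,h)-(1-W/k)^+\big|\le\varepsilon\qquad\text{for all }h.$$

Together these results locate the supply needed for a constant guarantee, for all parameter values.

**Corollary 1.4.** *(a) There is a constant $c$ such that $\rho_\lambda(n,k,h)=\Omega(1)$ whenever $k\ge cW$. (b) $\rho_\lambda(n,k,h)\to0$ whenever $W/k\to\infty$.*

## 2. Related Work

**Dynamic pricing.** The closest work is [2], discussed above. Descending through a geometric grid of prices, with equally many agents per price, is the approach taken there, and it is our basic step.

Most other work on unknown demand bounds additive regret [14, 5, 3, 4]. Babaioff, Dughmi, Kleinberg and Slivkins [3] obtain regret $O((k\log n)^{2/3})$ with $k$ items and values in $[0,1]$. On $[1,h]$ such a bound is multiplied by $h$, so it gives a constant fraction of $\mathrm{OPT}$ in the worst case only when $k$ is polynomially large in $h$. For MHR distributions they also prove a multiplicative bound, which becomes informative when $k$ exceeds roughly $\log h$. We use their comparison of the optimal auction with a fixed price that just exhausts the supply, which follows Yan [18]. Phase 3 in Section 5 is a simplified form of their descending-price mechanism.

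**Samples and pricing queries.** Posted-price mechanisms can be built from samples when the number of samples is at least comparable to the number of agents [1]. Correa et al. [8] study a sublinear number of samples when the arriving values are observed. Paes Leme et al. [16] count the accept/reject queries needed to learn a price for one buyer. Tang, Wang and Zhang [17] study multiplicative guarantees given a range or one sample, and Jin et al. [12] trade queries against samples. Queries in these three papers consume no inventory. Our use of a sample to obtain a search interval follows [17].

**Other work.** Our distribution classes are those of [7, 11], with $\lambda=1-\alpha$ for $\alpha$-strong regularity. The inequality behind Lemma 3.1(a,b) is the one studied as quasi-regularity by Feng and Jin [10]. The second term of $W$ comes from the folklore counting argument for the egg-dropping puzzle. Repeated logarithmic shrinking of a range, and $\log^*$ lower bounds, also appear in the energy complexity of radio networks [13, 6]. The model there is different, and we use no result from that literature.

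## 3. Preliminaries

Let $S(p)=\Pr[v\ge p]$ and $V(q)=\max\{p\ge0:S(p)\ge q\}$. Then $S(p)\ge q$ if and only if $p\le V(q)$. We call $F$ *$\lambda$-regular* if $u\mapsto V(u^{-1/\lambda})$ is concave on $[1,\infty)$. For a smooth density $f$, this says that $\lambda p-S(p)/f(p)$ is non-decreasing. As is customary, an atom at the top of the support is allowed.

Every $\lambda$-regular distribution is $1$-regular, which means that $R(q)=qV(q)$ is concave. For such distributions we use the standard ex ante bound (see [18] or [3, Appendix A]):
$$\mathrm{OPT}\le n\sup_{0<q\le k/n}R(q).\tag{1}$$

**The target price.** Let $q^*=k/(n+k)$ and $p^*=V(q^*)$. Note that $q^*\ge k/(2n)$.

**Lemma 3.1.** *Let $F$ be $\lambda$-regular. Then:*

*(a) $S(p)\le kp^*/(np)$ for $p>p^*$;*

*(b) $1-S(p^*/y)\le(1+yk/n)^{-1}$ for $y\ge1$;*

*(c) $S(zp^*)\ge2^{-1/\lambda}\min(1,q^*z^{-1/\lambda})$ for $0<z\le1$;*

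*(d) $\mathrm{OPT}\le kp^*$.*

*Proof.* The function $g(u)=V(u^{-1/\lambda})$ is concave and non-negative, so
$$g(1+z(u-1))\ge z\,g(u)\qquad(u\ge1,\ 0\le z\le1).\tag{2}$$
Taking $u=(q^*)^{-\lambda}$ gives $S(zp^*)\ge(1+z((q^*)^{-\lambda}-1))^{-1/\lambda}$, which implies (c). With $\lambda=1$ and $z=1/y$, the same inequality is (b).

For $q\le q^*$, apply (2) with $\lambda=1$, $u=1/q$ and $z=(n/k)/(u-1)$. This gives $R(q)\le(1-q)kp^*/n$. If $p>p^*$ and $q=S(p)>0$, then $q<q^*$ and $pS(p)\le R(q)$, which proves (a). For $q^*\le q\le k/n$ we have $R(q)\le qp^*\le kp^*/n$. Now (d) follows from (1). ∎

**The function $\Phi$.** We drop the subscript $\lambda$ and write $L_j=\log^{(j)}h$. Direct integration shows that
$$\phi(x)=\int_0^1\min(1,z^{-1/\lambda}/x)\,dz.\tag{3}$$
Hence $\phi$ is non-increasing, and $\phi(ax)\ge\phi(x)/a$ for $a\ge1$. For $x\ge1$ we have $1/x\le\phi(x)\le2x^{-\lambda/2}$, where the upper bound uses $\min(1,t)\le t^{\lambda/2}$.

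Throughout, $C\ge2^{24}$ is a sufficiently large constant depending on $\lambda$. Let $w$ be the number of indices $j\ge1$ with $L_j\ge Ck$.

**Claim 3.2.** *If $w\ge k$, then $k\Phi(k,h)=\Theta(\phi(L_k/k))$. If $w<k$, then $k\Phi(k,h)=\Theta(k-w)$.*

*Proof.* For $j<w$ we have $L_j=2^{L_{j+1}}$ and $L_{j+1}\ge Ck$. Therefore
$$\phi(L_j/k)\le2\,(2^{L_{j+1}}/k)^{-\lambda/2}\le \frac{k}{2L_{j+1}}\le\tfrac12\phi(L_{j+1}/k).$$
So the terms with $j\le\min(w,k)$ sum to at most twice the last of them. Each term with $j>w$ lies in $[1/C,1]$. ∎

**Binomial estimates.** If $X$ is binomial with mean $\mu\le k$, then
$$\mathbb E\min(k,X)\ge\mu/2,\qquad \mathbb E\min(x,X)\ge\min(x,\mu)-\sqrt k\quad\text{for all }x.\tag{4}$$
The first bound follows from $\min(k,X)\ge X-X^2/(4k)$ and $\mathbb EX^2\le2k\mu$. The second follows from $\mathbb E|X-\mu|\le\sqrt\mu$.

## 4. The revenue guarantees in Theorems 1.1 and 1.2

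Our strategy does not need bounded support. It needs only a range for $p^*$.

**Proposition 4.1.** *Suppose $\log h\le\max(n,16)$. There is a deterministic strategy with expected revenue $\Omega(kp^*\,\Phi(k,h))$ for every $\lambda$-regular $F$ with $1\le p^*\le h$.*

By Lemma 3.1(d), this gives the guarantee in Theorem 1.1. If $n<16$, then $k$ and $h$ are bounded, and posting the price $1$ suffices. So assume $n\ge16$.

### 4.1 Our pricing strategy

A *bracket* of *length* $\ell$ is a pair $(B,\ell)$. It is *correct* if $B2^{-\ell}\le p^*\le B$. Increasing $\ell$ preserves correctness.

The procedure $\mathsf{Scan}(B,\ell,G,m)$ has *step* $\sigma=\ell/G$. It goes through the $G$ prices
$$B2^{-\sigma},\ B2^{-2\sigma},\ \dots,\ B2^{-\ell}$$
in order, offers each to $m$ agents, and stops at the first sale. Its output $\hat p$ is the last price offered. The *$\delta$-update* after a scan is the bracket
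$$B'=\hat p\,2^\sigma\frac{n}{m\delta},\qquad \ell'=\sigma+\log\frac{nk}{m\delta^2}.\tag{5}$$

**Mechanism 1.** Let $J=\min(w+1,k)$, $D=\max(k,L_J)$ and $B=h$.

1. For $i=1,\dots,J-1$, run $\mathsf{Scan}(B,\,10L_i,\,\lceil2L_i/L_{i+1}\rceil,\,\lfloor n/L_i\rfloor)$. Replace $B$ by the $B'$ of the $(1/L_i)$-update.
2. Run $\mathsf{Scan}(B,\,11D,\,\lceil D/8\rceil,\,\lceil n/(8D)\rceil)$, and let $\hat p$ be its output.
3. Offer $\hat p/16$ to the remaining agents while items last.

### 4.2 Analysis of the pricing strategy

We repeatedly use one fact about a scan. For any $x\in[B2^{-\ell},B]$, the first grid price that is at most $x$ is at least $2^{-\sigma}x$.

**Lemma 4.2.** *Consider a scan of a correct bracket with $Gm\le n$, and let $y\ge1$.*

*(a) $\Pr[\hat p>yp^*]\le k/y$. If $\sigma\ge1$, this probability is also at most $2mk/(ny)$.*

*(b) $\Pr[\hat p<2^{-\sigma}p^*/y]\le n/(mky)$.*

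*Consequently, for $\delta\le1$ the $\delta$-update is correct with probability at least $1-2\delta$.*

*Proof.* The lowest grid price is at most $p^*$, so $\hat p>yp^*$ requires a sale above $yp^*$. Sum Lemma 3.1(a) over the offers above $yp^*$. There are at most $n$ of them, which gives the first bound. If $\sigma\ge1$, the geometric series gives the second.

The event in (b) requires $m$ rejections at the first grid price that is at most $p^*/y$. By Lemma 3.1(b) and Bernoulli's inequality, this has probability at most $(1+yk/n)^{-m}\le n/(mky)$.

For the last statement, take $y=k/\delta$ in (a) and $y=n/(m\delta)$ in (b). ∎

**Claim 4.3.** *Step 1 uses at most $n/4$ agents and $J-1$ items. With probability at least $1/2$, the bracket $(B,10D)$ is correct at its end.*

*Proof.* For $i<J$ we have $Ck\le L_i\le n$. Scan $i$ has $\sigma\le5L_{i+1}$ and $m\ge n/(2L_i)$. By (5), its update has length at most
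$$5L_{i+1}+\log(2kL_i^3)\le10L_{i+1}.$$
So correctness passes from $(B,10L_i)$ to $(B',10L_{i+1})$, except with probability $2/L_i$. The initial bracket is correct, and the failure probabilities sum to at most $4/C$.

Scan $i$ uses at most $3n/L_{i+1}$ agents. These bounds sum to at most $6n/\log C\le n/4$. ∎

Condition on the event in Claim 4.3. Since $1\le D\le n$, the scan in Step 2 satisfies
$$1\le\sigma\le88,\qquad \frac{n}{8D}\le m\le\frac{2n}{D},\qquad Gm\le \frac n2.$$

**Claim 4.4.** *Step 2 has expected revenue $\Omega(p^*\phi(L_J/k))$.*

*Proof.* The grid extends down to $2^{-D}p^*$ or below. So for $z\in[2^{-D},1]$, it contains a price in $[2^{-88}zp^*,zp^*]$. The scan sells at that price or higher with probability at least
$$1-e^{-mS(zp^*)}\ge\tfrac12\min(1,mS(zp^*))=\Omega\big(\min(1,z^{-1/\lambda}k/D)\big).$$
The last step uses Lemma 3.1(c) and $mq^*\ge k/(16D)$.

Integrating over $z$ and using (3), the expected revenue is $\Omega\big(p^*(\phi(D/k)-2^{-D})\big)$. Finally, $2^{-D}\le\frac{2}{3D}\le\frac23\phi(D/k)$, and $\phi(D/k)=\phi(L_J/k)$. ∎

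**Claim 4.5.** *If $J<k$, then Step 3 has expected revenue $\Omega((k-J)p^*)$.*

*Proof.* Here $J=w+1$, so $k\le D\le Ck$. Apply Lemma 4.2(a) with $y=16$ and Lemma 4.2(b) with $y=32C$. Each of the two bounds is at most $1/4$. So with probability at least $1/2$, the price $\hat p/16$ is at most $p^*$ and is $\Omega(p^*)$.

In that event, each remaining agent is willing to buy with probability at least $k/(2n)$. At least $n/4$ agents and $k-J$ items remain. Let $X$ be binomial with parameters $\lceil n/4\rceil$ and $k/(2n)$. By (4), the expected number of sales is at least
$$\mathbb E\min(k-J,X)\ge\frac{k-J}{k}\,\mathbb E\min(k,X)\ge\frac{k-J}{16}.\qquad∎$$

The total expected revenue is $\Omega\big(p^*(\phi(L_J/k)+k-J)\big)$. By Claim 3.2, this proves Proposition 4.1.

### 4.3 Starting from samples

Let $\hat v$ be the largest of the $s\le n$ samples. By Lemma 3.1(a,b),
$$\Pr[\hat v>10kp^*]\le\tfrac1{10},\qquad\Pr[\hat v<sp^*/(10n)]\le(1+10k/s)^{-s}\le\tfrac1{10}.$$
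Take $\hat v/(10k)$ as the unit of money. Then $1\le p^*\le h'$ with probability at least $4/5$, where $h'=100kn/s$. Since $\log h'\le\log(100n^2)\le\max(n,16)$, Proposition 4.1 gives a fraction $\Omega(\Phi(k,h'))$ of $\mathrm{OPT}$.

Our $\log$ is monotone and $1$-Lipschitz, so $\log^{(j)}h'\le\log^{(j)}(n/s)+7k$ for all $j\ge1$. Also $\phi(x+7)\ge\phi(x)/8$. Hence $\Phi(k,h')\ge\Phi(k,n/s)/8$, which proves the guarantee in Theorem 1.2.

## 5. The sharp guarantee (Theorem 1.3)

Fix a small $\varepsilon>0$ and take $K$ sufficiently large. We show that $\rho_\lambda\ge1-W/k-10\varepsilon$, and we may assume $W\le(1-10\varepsilon)k$. The strategy has four phases. The first two cost essentially the two terms of $W$.

Let $T=\lfloor\varepsilon n/k\rfloor$, so that $\log T\ge(1-\varepsilon)\log(n/k)$. Every scan has $G\le T$ prices and $m=\lfloor T/G\rfloor$, and is followed by the $k^{-2}$-update. Since $n/m\le4Gk/\varepsilon\le Gk^2$, equation (5) gives
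$$\ell'\le\ell/G+\log G+7\log k.\tag{6}$$
Start from the bracket $(h,L_1)$, and put $H=\log T+7\log k$.

**Phase 1.** If $L_1>3H$, run $\lceil L_2/\log T\rceil$ scans with $G=T$.

By (6), these scans leave a bracket of length at most $1+2H$. Whether or not they are run, we now have $\ell\le\min(L_1,3H)$.

**Phase 2.** While $\ell>\sqrt k$, run a scan with $G=\lceil\ell\rceil$.

Such a scan is permitted, because $\sqrt k<\ell\le3H$ and $21\log k\le\sqrt k/2$ imply $\ell\le6\log T\le T-1$. By (6), it gives $\ell'\le16\log\ell<\ell$.

If $\sqrt k<\ell\le32L_i$, then $L_{i+1}\ge5$, and so $\ell'\le16(5+L_{i+1})\le32L_{i+1}$. Since $32\le\sqrt k$, Phase 2 ends after at most $\log^*h$ scans.

In total, the first two phases run at most $W/(1-\varepsilon)+1\le W+3\varepsilon k\le k$ scans. Each sells at most one item, and together they use at most $\varepsilon n$ agents. The final bracket $(B,\ell)$ has $\ell\le\sqrt k$, and it is correct with probability at least $1-2/k$.

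**Phase 3.** Let $G=\lceil\sqrt k/\varepsilon\rceil$, $m=\lfloor\varepsilon n/G\rfloor$ and $\mu=mq^*$. Go through the prices $B2^{-i\varepsilon}$ for $i=1,\dots,G$, offering each to at most $m$ agents. Stop as soon as one price has been accepted $\lceil(1-\varepsilon)\mu\rceil$ times. Let $\hat p$ be the last price offered.

This phase uses at most $\varepsilon n$ agents and $G(\mu+1)\le2\varepsilon k$ items. Also $\mu\ge\varepsilon^2\sqrt k/8$. By Chernoff bounds, each of the following has probability at most $e^{-\varepsilon^2\mu/2}$ at a given price $p$:

- the phase stops at $p$ by reaching the count, although $S(p)<(1-2\varepsilon)q^*$;
- the phase fails to reach the count at $p$, although $S(p)\ge q^*$.

We have $2/k+Ge^{-\varepsilon^2\mu/2}\le\varepsilon$. So with probability at least $1-\varepsilon$,
$$\hat p\ge2^{-\varepsilon}p^*\qquad\text{and}\qquad S(\hat p)\ge(1-2\varepsilon)q^*.\tag{7}$$

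**Phase 4.** Offer $\hat p$ to the remaining agents while items last.

At least $k-W-5\varepsilon k$ items and $(1-2\varepsilon)n$ agents remain. Under (7), the expected number of these agents who would pay $\hat p$ is at least $(1-2\varepsilon)^2nq^*\ge(1-5\varepsilon)k$. By (4), the expected number of sales is then at least $k-W-6\varepsilon k$. The expected revenue is therefore at least
$$(1-\varepsilon)2^{-\varepsilon}(k-W-6\varepsilon k)\,p^*\ge(k-W-8\varepsilon k)\,p^*.$$
Lemma 3.1(d) completes the proof of the guarantee.

## 6. Lower Bounds

All three lower bounds use one random family of distributions. They hold even if the benchmark is the best fixed price for $F$.

### 6.1 Staircase distributions

A *ladder* is a sequence $t_1,\dots,t_r$, with $r\ge1$, such that
$$t_1\le n,\qquad t_{i+1}=\log t_i,\qquad t_r\ge Ck.$$
Given a ladder, set $N_i=\lfloor\lambda t_i/8\rfloor$ and
$$q_0=1,\qquad q_i=\sqrt{t_i}/n\quad(1\le i<r),\qquad q_r=k/n.$$
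Given $b_0\ge1$, let $b_i=2^{e_i}b_{i-1}$. The exponents $e_i$ are independent, and $e_i$ is uniform on $\{N_i+1,\dots,2N_i\}$.

The distribution $F_{\mathbf b}$ is supported on $[b_0,b_r]$. It has $S(b_i)=q_i$ for each $i$, and $S^{-\lambda}$ is linear on each interval $[b_{i-1},b_i]$. Since the $t_i$ decrease at least geometrically,
$$b_r\le 2^{t_{i+1}/2}\,b_i\qquad(0\le i<r).\tag{8}$$

**Claim 6.1.** *$F_{\mathbf b}$ is $\lambda$-regular, and its optimal revenue is at least $b_r\max(k/2,\,k-\sqrt k)$.*

*Proof.* Let $u_i=q_i^{-\lambda}$, and note that $u_1>u_0$. For $1\le i<r$ we have $nq_{i+1}\le t_{i+1}$. Hence
$$\frac{u_{i+1}}{u_i}\ge\frac{2^{\lambda t_{i+1}/2}}{t_{i+1}}\ge4\cdot2^{2N_{i+1}}\ge\frac{4b_{i+1}}{b_i}.$$
Using also $b_i\ge2b_{i-1}$, we get
$$\frac{u_{i+1}-u_i}{b_{i+1}-b_i}\ge\frac{u_{i+1}}{2b_{i+1}}\ge\frac{2u_i}{b_i}\ge\frac{u_i-u_{i-1}}{b_i-b_{i-1}}.$$
So $S^{-\lambda}$ is increasing and convex on $[b_0,b_r]$. The function $V(u^{-1/\lambda})$ is its inverse on $[1,u_r]$ and is constant afterwards, so it is concave. For the revenue, post the price $b_r$ and apply (4). ∎

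### 6.2 Each step costs an item

Let $P_i$ be the price of the first sale at a price above $b_{i-1}$, with $P_i=0$ if there is none. Probabilities now include the choice of $\mathbf b$.

**Lemma 6.2.** *Fix $i$. Consider a randomized strategy that may be told $b_0,\dots,b_{i-1}$, but nothing else about $\mathbf b$.*

*(a) If $i<r$, then $\Pr[P_i>b_i]\le t_i^{-1/3}$.*

*(b) If $i=r$, then $\mathbb E[P_r/b_r]=O(\phi(t_r/k))$.*

*Proof.* Condition on $b_0,\dots,b_{i-1}$. Consider a second run, with the same internal randomness, in which each value $v_\tau$ is replaced by $\min(v_\tau,b_{i-1})$. Let $\tilde p_\tau$ be its offer in round $\tau$.

The law of a truncated value is determined by $b_0,\dots,b_{i-1}$. So $\tilde p_\tau$ is independent of $b_i,\dots,b_r$. Given $\mathbf b$, it is also independent of $v_\tau$. The two runs make the same offers up to and including the first real sale above $b_{i-1}$.

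Let $\theta\ge b_{i-1}$ be any function of $\mathbf b$. If $P_i>\theta$, then $\theta<\tilde p_\tau\le v_\tau$ for some $\tau$. A union bound gives
$$\Pr[P_i>\theta]\le n\,\sup_p\ \mathbb E_{\mathbf b}\big[S(p)\,\mathbf 1\{p>\theta\}\big].\tag{9}$$

(a) Take $\theta=b_i$. For $p>b_i$ we have $S(p)\le q_i$. By (8), $S(p)=0$ unless $p\le2^{t_{i+1}/2}b_i$. For a fixed $p$, both conditions hold for at most $t_{i+1}$ of the $N_i$ values of $b_i$. So (9) is at most $\sqrt{t_i}\,\log t_i/N_i\le t_i^{-1/3}$.

(b) Take $\theta=zb_r$ with $2^{-N_r}\le z\le1$, so that $\theta\ge2b_{r-1}$. For $\theta<p\le b_r$, linearity of $S^{-\lambda}$ gives
$$S(p)^{-\lambda}\ge u_r\frac{p-b_{r-1}}{b_r-b_{r-1}}\ge\frac{u_r\,p}{2b_r},\qquad\text{so}\qquad S(p)\le\frac kn\Big(\frac{2b_r}{p}\Big)^{1/\lambda}.$$
For a fixed $p$, only the values $b_r\in[p,p/z)$ contribute to (9), and consecutive values differ by a factor of $2$. Summing the geometric series,
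$$\Pr[P_r>zb_r]\le\frac{2k\,(2/z)^{1/\lambda}}{N_r}=O\big(z^{-1/\lambda}k/t_r\big).$$
Integrating over $z$ and using (3) gives $\mathbb E[P_r/b_r]\le2^{-N_r}+O(\phi(t_r/k))$. Finally, $2^{-N_r}=O(1/t_r)$ and $1/t_r\le\phi(t_r/k)$. ∎

Let $\widehat{\mathrm{Rev}}$ denote the realized revenue.

**Lemma 6.3.** *Let $0\le a<r$, and consider a strategy that may be told $b_0,\dots,b_a$. Suppose that, except with probability $\eta$, every sale above $b_a$ is preceded by at least $d$ sales at prices at most $b_a$. Then*
$$\mathbb E[\widehat{\mathrm{Rev}}/b_r]\le(k-d-r+a)^++O(\phi(t_r/k))+k\eta.$$

*Proof.* By Lemma 6.2(a), we have $P_i\le b_i$ for all $a<i<r$, except with probability $\sum_{i<r}t_i^{-1/3}\le2^{1-t_r/3}\le1/t_r$.

Outside the two exceptional events, consider the first sale above $b_{r-1}$, if there is one. It is preceded by $d$ sales at prices at most $b_a$. It is also preceded by one sale in each interval $(b_{i-1},b_i]$ with $a<i<r$. So at most $(k-d-r+a)^+$ sales follow it, and
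$$\widehat{\mathrm{Rev}}\le kb_{r-1}+P_r+(k-d-r+a)^+\,b_r.$$
In all cases $\widehat{\mathrm{Rev}}\le kb_r$. Divide by $b_r$, take expectations, and apply Lemma 6.2(b). The remaining terms $k2^{-N_r}$ and $k/t_r$ are $O(\phi(t_r/k))$. ∎

By averaging, a bound on $\mathbb E[\widehat{\mathrm{Rev}}/b_r]$ holds for some fixed $\mathbf b$. Claim 6.1 then converts it into a bound on the fraction of $\mathrm{OPT}$.

### 6.3 The lower bounds in Theorems 1.1 and 1.2

In both proofs we may assume $w\ge1$, since otherwise $\Phi=\Theta(1)$. Let $j=\min(w,k)$. By Claim 3.2,
$$k-j+\phi(L_j/k)=O(k\Phi(k,h)).\tag{10}$$

**Theorem 1.1.** Use the ladder $L_1,\dots,L_j$ with $b_0=1$. By (8), the support lies in $[1,h]$. Lemma 6.3 with $a=d=\eta=0$, together with (10), gives $\mathbb E[\widehat{\mathrm{Rev}}/b_r]=O(k\Phi(k,h))$, as required.

**Theorem 1.2.** Put $h=n/s$. Use the ladder $h,L_1,\dots,L_j$ with $b_0=1$, so that $r=j+1\ge2$.

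The probability that some sample exceeds $b_1$ is at most $sq_1=t_1^{-1/2}\le1/t_r$. So truncating the samples at $b_1$ changes $\mathbb E[\widehat{\mathrm{Rev}}/b_r]$ by at most $k/t_r\le\phi(t_r/k)$.

A strategy that is told $b_0$ and $b_1$ can generate the truncated samples itself. Apply Lemma 6.3 to that strategy, with $a=1$ and $d=\eta=0$. By (10), we again obtain $O(k\Phi(k,h))$. ∎

### 6.4 The lower bound in Theorem 1.3

To get the second term of $W$, we also hide $b_0$.

**Claim 6.4.** *Let one of $M$ disjoint price intervals be chosen uniformly and kept from the strategy. The values may depend on the choice. For $1\le d\le n$, the probability that the strategy makes an offer in the chosen interval before it has sold $d$ items is at most $(en/d)^d/M$.*

*Proof.* Fix the strategy's internal randomness. Each offer is then determined by the accept/reject history. The number of histories of length less than $n$ with fewer than $d$ acceptances is $\sum_{i=1}^d\binom ni\le(en/d)^d$. Each of the corresponding offers lies in at most one interval. ∎

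Fix a small $\varepsilon>0$ and take $K$ sufficiently large. We show that $\rho_\lambda\le(1-W/k)^++O(\varepsilon)$.

**Reductions.** We may assume $W>\varepsilon k$, which forces $L_1\ge Ck$. As a function of $h$, $\rho_\lambda$ is non-increasing, and $W$ is non-decreasing with jumps of size $1$. So if $W>k+1$, we can decrease $h$ until $k\le W\le k+1$. Hence we may also assume $W\le k+1$.

Put $y=n/k$ and $A=L_2/\log y$. Then $L_2\le(k+1)\log y\le n$.

**The instance.** Take the longest ladder with $t_r=Ck$ and $t_1\le\max(L_2,Ck)$. Note that $t_1\le\min(n,L_1)$. By maximality $2^{t_1}>L_2$, so $\log^*h\le r+\log^*(Ck)+2$. In particular,
$$r\ge\log^*h-\varepsilon k.$$
Let $M=\lfloor L_1/t_1\rfloor\ge L_1/(2n)$, and draw $b_0$ uniformly from $\{2^{it_1}:0\le i<M\}$. The intervals $(b_0,2^{t_1}b_0]$ are disjoint and lie in $[1,h]$. By (8), every sale above $b_0$ falls in the chosen interval.

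**Counting the lost items.** If $A<2\varepsilon k$, put $d=\eta=0$. Otherwise put $d=\lfloor A-\varepsilon k\rfloor$, which lies in $[\varepsilon k/2,k]$. Since $y^A=L_1$, Claim 6.4 shows that the hypothesis of Lemma 6.3 holds for $a=0$ with
$$\eta\le\frac{2n}{L_1}\Big(\frac{en}{d}\Big)^d\le\frac{2n}{L_1}\,y^{A-\varepsilon k}\Big(\frac{2e}{\varepsilon}\Big)^k=2k\,y^{1-\varepsilon k}\Big(\frac{2e}{\varepsilon}\Big)^k\le\varepsilon.$$
In both cases $d+r\ge W-3\varepsilon k$. Lemma 6.3 now gives
$$\mathbb E[\widehat{\mathrm{Rev}}/b_r]\le(k-W)^++5\varepsilon k.$$
By Claim 6.1, $\mathrm{OPT}\ge(1-\varepsilon)kb_r$. Combining this with Section 5 and rescaling $\varepsilon$ proves Theorem 1.3. ∎

## 7. The supply threshold: proof of Corollary 1.4

**(a)** Take an integer $K\ge1$ from Theorem 1.3 with $\varepsilon=1/4$. Let $c=4K^2$ and $k'=\lfloor k/K\rfloor$. If $k\ge cW$, then $k'\ge2KW\ge K$ and $n\ge Kk'$. Replacing $k$ by $k'$ does not increase $W$. So a strategy that sells only $k'$ items earns at least a quarter of the optimal revenue for $k'$ items.

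That optimal revenue is at least $(k'/k)\,\mathrm{OPT}$. To see this, run the optimal $k$-item auction and honor only the sales of a random set of $k'$ items. Hence $\rho_\lambda\ge1/(8K)$.

**(b)** If $W/k\to\infty$, then $h\to\infty$. There are two cases.

Suppose first that $L_2\ge10k\log(n/k)$, so that $(en/k)^k\le L_1^{1/4}$. Give all agents the same value $b=2^{i\sqrt{L_1}}$, where the integer $i\in[1,\sqrt{L_1}]$ is uniform. Such a point mass is $\lambda$-regular and has $\mathrm{OPT}=kb$. Apply Claim 6.4 with $d=k$ to the intervals $(2^{-\sqrt{L_1}}b,\,b]$. This gives
$$\rho_\lambda\le\frac{L_1^{1/4}}{\lfloor\sqrt{L_1}\rfloor}+2^{-\sqrt{L_1}}\to0.$$

Otherwise $L_2<10k\log(n/k)\le10n$. Then $L_3\le n$ for large $h$, and $\log^*h\ge W-10k$. Theorem 1.1, applied to the smaller range $[1,L_2]$, gives $\rho_\lambda=O(\phi(L_{k+2}/k))$. This tends to $0$, because $L_{k+2}\ge\log^*h-k-2\ge W-13k$. ∎

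## 8. Conclusions and open questions

For regular demand, the cost of not knowing the distribution is naturally counted in items. Asymptotically it is $\log^*h$ items, plus $\log\log h/\log(n/k)$ more when agents are scarce. Below this threshold, and with at least $\log h$ agents, each added item improves the competitive ratio by one logarithm.

Some finer questions remain. When $n<\log h$ and the supply is below the threshold, we show that the optimal fraction vanishes but do not determine the rate. We have made no attempt to optimize the constants in Theorems 1.1 and 1.2, or the rate of convergence in Theorem 1.3. It would also be interesting to know whether a seller with several different products must pay the $\log^*$ cost for each of them, or can share it across products when agents' values are related.
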